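# Dévissage for Witt groups of Cohen–Macaulay rings by a single truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the dévissage theorem of Mandal and Sane. For a symmetric complex $X$, the truncation $\tau_{\ge0}X$ is a Lagrangian of $X\perp -H_0X$ in the even case, and of $X$ itself in the odd case. One elementary lemma verifies both statements. The proof needs no sublagrangian reduction theorem and no comparison theorem for derived Witt groups. It also removes the hypotheses that $2$ is invertible and that the dimension is at least $2$.

## 1. The theorem and its history

Let $A$ be a Cohen–Macaulay ring with $\dim A_{\mathfrak m}=d$ for every maximal ideal $\mathfrak m$. Let $\mathcal A$ be the category of modules of finite length and finite projective dimension. It has the duality $M^\vee=\operatorname{Ext}^d_A(M,A)$, with double dual identification $\tilde\varpi$ (see §4).

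Let $K=D^b(\mathcal P(A))$ be the homotopy category of bounded complexes of finitely generated projective modules. Let $K_0=D^b_{\mathcal A}(\mathcal P(A))$ be the full subcategory of complexes whose homology modules lie in $\mathcal A$. In general $K_0$ is not closed under cones. Its Witt groups are formed using only Lagrangians that lie in $K_0$ (see §2).

Define $D_nP$ by $(D_nP)_i=\operatorname{Hom}_A(P_{n-i},A)$, with the transposed differentials and no signs. Write $*=D_0$, and write $\mathrm{ev}$ for degreewise evaluation.

**Theorem 1.** *Let $d\ge0$ and $\epsilon=\pm1$.*

*(i) Taking projective resolutions induces an isomorphism*
$$W(\mathcal A,\vee,\epsilon\tilde\varpi)\xrightarrow{\ \sim\ }W(K_0,D_d,1,\epsilon\,\mathrm{ev}).$$

*(ii) For every $n\in\mathbb Z$,*
$$W^n(K_0,*,1,\epsilon\,\mathrm{ev})\cong
\begin{cases}
W\big(\mathcal A,\vee,(-1)^{n(n-1)/2}\epsilon\tilde\varpi\big)& \text{if } n-d\text{ is even},\\
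0& \text{if } n-d\text{ is odd}.
\end{cases}$$

For $d\ge2$ and $\frac12\in A$, this is the main theorem of Mandal and Sane [MS, Theorems 5.12 and 6.7]. In their notation, (ii) with $\epsilon=1$ says that $W^d,W^{d+1},W^{d+2},W^{d+3}$ are $W^+_{St},0,W^-_{St},0$.

### Previous work

The regular local case is due to Balmer and Walter [BW].

The proof in [MS] first computes the Ext modules of the cycles and boundaries of a complex. It then builds a sublagrangian from the top homology module and applies Balmer's sublagrangian theorem [B1, Theorem 4.20], which uses $\frac12$ and an enriched octahedral axiom. It checks that the resulting cones stay in $K_0$, and iterates. Mandal [M] extended this method to schemes and resolving subcategories.

Sanders and Sane [SS] used Koszul complexes to prove $D^b(\mathcal A)\simeq D^b_{fl}(\mathcal P(A))$; see [KS] for recent generalizations. With Balmer's comparison theorem [B2], this identifies the Witt groups in degrees $d$ and $d+2$ of the larger category $D^b_{fl}(\mathcal P(A))$. To obtain Theorem 1 that way, one must still show that Lagrangians can be chosen in $K_0$.

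For a triangulated category with a self-dual t-structure, it is known that a form is equivalent to its middle homology. See [CS], [Y] and [FPS] for cobordism groups, [SW, Proposition 2.14] for Balmer's groups with $2$ invertible, and [C+, §1.3] for L-theory. The idea of truncating in the middle comes from this literature. Those results do not apply to $K_0$, which is not a triangulated subcategory, and we do not use them.

### What is new

The contribution is a direct proof, based on the Lagrangian criterion of Lemma 4. The delicate condition on a Lagrangian is the symmetry of its connecting morphism. For a Lagrangian in degrees $\ge0$ that morphism is unique, so its symmetry is automatic. This one lemma gives well-definedness, surjectivity and odd vanishing, each in a single step.

The proof also gives slightly more than [MS]. It allows $d=0,1$, it does not need $\frac12$, and in odd degrees it shows that every symmetric space is itself neutral.

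The only outside inputs are the basic properties of derived categories and two textbook facts about depth, all stated below.

## 2. Definitions and setting

### Witt groups

We use the definitions of [B1] and [MS, Definition 4.3]. They make sense whether or not $2$ is invertible.

Let $K$ be a triangulated category with translation $T$. A *duality* $(\#,\delta,\varpi)$ on $K$ consists of an additive contravariant functor with $\#T=T^{-1}\#$, a sign $\delta$, and a natural isomorphism $\varpi:1\to\#\#$. One requires $\varpi_{TX}=T\varpi_X$ and $(\varpi_X)^\#\varpi_{X^\#}=1$. One also requires that for every exact triangle $X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{z}TX$, the triangle
$$Z^\#\xrightarrow{v^\#}Y^\#\xrightarrow{u^\#}X^\#\xrightarrow{\delta T(z^\#)}T(Z^\#)$$
is exact.

The *transpose* of $\varphi:X\to X^\#$ is $\varphi^t=\varphi^\#\varpi_X$. It satisfies $(f^\#\varphi f)^t=f^\#\varphi^tf$. A *symmetric space* is a pair $(X,\varphi)$ in which $\varphi=\varphi^t$ is an isomorphism. A morphism $\alpha:L\to X$ is a *Lagrangian* if there is an exact triangle
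$$L\xrightarrow{\alpha}X\xrightarrow{\alpha^\#\varphi}L^\#\xrightarrow{z}TL
\qquad\text{with}\qquad \delta\,T(z^\#)=T(\varpi_L)\,z. \tag{1}$$
Putting $z=-Tw$ gives Balmer's form of the condition, $T^{-1}(w^\#)=\delta\varpi_Lw$.

Let $K_0\subset K$ be a full additive subcategory closed under isomorphisms, $T^{\pm1}$ and $\#$. A symmetric space in $K_0$ is *neutral* if it has a Lagrangian with $L\in K_0$. The Witt group $W(K_0,\#,\delta,\varpi)$ is the monoid of isometry classes of symmetric spaces in $K_0$, modulo the neutral ones. The inverse of $[X,\varphi]$ is $[X,-\varphi]$, because the diagonal is a Lagrangian of their sum, with $z=0$. The shifted groups are
$$W^n(K_0,\#,\delta,\varpi)=W\big(K_0,\ T^n\#,\ (-1)^n\delta,\ (-1)^{n(n+1)/2}\delta^n\varpi\big).$$

The Witt group of an exact category with duality is defined in the same way. There, $\iota:N\to M$ is a Lagrangian of $(M,q)$ if
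$$0\to N\xrightarrow{\iota}M\xrightarrow{\iota^\#q}N^\#\to0$$
is exact.

### The setting

It costs nothing to work in the following generality.

- $\mathcal B$ is an essentially small abelian category.
- $\mathcal A\subset\mathcal B$ is a full subcategory that contains $0$ and has the *two-out-of-three property*: if two terms of a short exact sequence lie in $\mathcal A$, so does the third.
- $K\subset D^b(\mathcal B)$ is a full triangulated subcategory that contains $\mathcal A$ up to isomorphism and has a duality $(\#,\delta,\varpi)$.
- $K_0\subset K$ consists of the objects with all homology in $\mathcal A$.

A bounded complex with homology in $\mathcal A$ is an iterated extension of shifts of its homology objects. It is therefore isomorphic to an object of $K_0$, and we regard it as one.

We index homologically. We write $X\ge n$ if $H_iX=0$ for $i<n$, and $X\le n$ if $H_iX=0$ for $i>n$. We use the following standard facts.

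**(T0)** Exact triangles give long exact homology sequences, and homology detects isomorphisms. Short exact sequences in $\mathcal A$ extend to exact triangles.

**(T1)** Every $X\in K_0$ has functorial truncation triangles $\tau_{\ge n}X\to X\to\tau_{<n}X\to T\tau_{\ge n}X$ with terms in $K_0$. The functor $H_0$ identifies the objects of $K_0$ that are both $\ge0$ and $\le0$ with $\mathcal A$.

**(T2)** If $X,Y\in K_0$ with $X\ge0$ and $Y\le0$, then
$$H_0:\operatorname{Hom}(X,Y)\to\operatorname{Hom}(H_0X,H_0Y)$$
is bijective. In particular, $\operatorname{Hom}(TX,Y)=0$.

**Theorem 2.** *Suppose that $\mathcal A^\#\subset T^{-e}\mathcal A$, where $e\in\{0,1\}$. Then $K_0$ is closed under $\#$. Moreover:*

*(a) If $e=1$, every symmetric space in $K_0$ is neutral.*

*(b) If $e=0$, then $\#$ is exact on $\mathcal A$, and the inclusion induces an isomorphism $W(\mathcal A)\to W(K_0)$. Its inverse is induced by $H_0$.*

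## 3. Proof of Theorem 2

**Lemma 3.** *If $X\in K_0$ has homology only in degrees $[a,b]$, then $X^\#$ lies in $K_0$ and has homology only in degrees $[-b-e,-a-e]$.*

*Proof.* For $a=b$ this is the hypothesis. For $a<b$, consider the dual triangle
$$(\tau_{<b}X)^\#\to X^\#\to(\tau_{\ge b}X)^\#.$$
By induction on $b-a$, its outer terms lie in $K_0$. The first has homology in degrees $[-b-e+1,-a-e]$, and the last in degree $-b-e$. The connecting maps in homology lower degree, so they vanish. Hence each $H_i(X^\#)$ is isomorphic to $H_i$ of one of the outer terms. ∎

**Lemma 4 (Lagrangian criterion).** *Let $(X,\varphi)$ be a symmetric space in $K_0$. Let $\alpha:L\to X$ be a morphism with $L\in K_0$ and $L\ge0$, and put $\beta=\alpha^\#\varphi$. Suppose that*
$$0\to H_iL\xrightarrow{H_i\alpha}H_iX\xrightarrow{H_i\beta}H_i(L^\#)\to0 \tag{2}$$
*is exact for every $i$. Then $\alpha$ is a Lagrangian.*

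*Proof.* By Lemma 3, $L^\#\le0$. Since $H_0(\beta\alpha)=0$, (T2) gives $\beta\alpha=0$. So $\beta$ factors through a morphism $s:C\to L^\#$, where $C$ is a cone of $\alpha$. Every $H_i\alpha$ is injective, so $H_iC=\operatorname{coker}H_i\alpha$. By (2), $s$ is an isomorphism. We obtain an exact triangle
$$L\xrightarrow{\alpha}X\xrightarrow{\beta}L^\#\xrightarrow{z}TL .$$
Its dual is the exact triangle
$$L^{\#\#}\xrightarrow{\beta^\#}X^\#\xrightarrow{\alpha^\#}L^\#\xrightarrow{\delta T(z^\#)}T(L^{\#\#}).$$
We have $\beta^\#\varpi_L=\varphi^\#\varpi_X\alpha=\varphi\alpha$. So the isomorphisms $(\varpi_L,\varphi,1)$ identify the dual triangle with $(\alpha,\beta,z')$, where
$$z'=\delta\,T(\varpi_L)^{-1}T(z^\#).$$

It remains to show that $z=z'$, which is condition (1). We use the uniqueness argument of [BBD, 1.1.10]. The exact triangles $(\alpha,\beta,z)$ and $(\alpha,\beta,z')$ begin with the same morphism. Axiom TR3 therefore gives $c:L^\#\to L^\#$ with $c\beta=\beta$ and $z'c=z$. Since $(c-1)\beta=0$, we have $c-1=hz$ for some $h:TL\to L^\#$. By (T2), $h=0$. Thus $c=1$ and $z=z'$. ∎

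For $X\in K_0$, put $L=\tau_{\ge0}X$, and let $j:L\to X$ be the canonical map. Consider the dual triangle
$$(\tau_{<0}X)^\#\to X^\#\xrightarrow{j^\#}L^\#.$$
By Lemma 3, its first term is $\ge1-e$ and its last term is $\le-e$. Therefore
$$
\begin{aligned}
&H_i(j)\text{ is invertible for }i\ge0, &\qquad& H_iL=0\text{ for }i<0,\\
&H_i(j^\#)\text{ is invertible for }i\le-e, && H_i(L^\#)=0\text{ for }i>-e.
\end{aligned}\tag{3}
$$

### Proof of (a)

Let $e=1$, let $(X,\varphi)$ be a symmetric space in $K_0$, and take $\alpha=j$. We read off (2) from (3). For $i\ge0$, the first map is invertible and the last term is zero. For $i<0$, the first term is zero and the second map is invertible. By Lemma 4, $j$ is a Lagrangian. ∎

### Proof of (b)

Let $e=0$. Dualizing the triangle of a short exact sequence in $\mathcal A$ and taking homology shows that $\#$ is exact on $\mathcal A$. By Lemma 4, a Lagrangian in $\mathcal A$ is also a Lagrangian in $K_0$. So $W(\mathcal A)\to W(K_0)$ is well defined.

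**The form on $H_0$.** For $X\in K_0$, put $M=H_0X$ and consider the natural maps
$$X\xleftarrow{\ j\ }L=\tau_{\ge0}X\xrightarrow{\ p\ }M.$$
Both induce the identity on $H_0$. In the dual triangle
$$M^\#\xrightarrow{p^\#}L^\#\to(\tau_{\ge1}X)^\#$$
the last term is $\le-1$, so $H_0(p^\#)$ is invertible. Together with (3), this gives an isomorphism
$$\theta_X=H_0(p^\#)^{-1}H_0(j^\#):\ H_0(X^\#)\to(H_0X)^\#.$$
It is natural in $X$ because $j$ and $p$ are.

For a symmetric space $(X,\varphi)$, define the isomorphism $q=\theta_XH_0(\varphi):M\to M^\#$. By (T2), it is the unique morphism $M\to M^\#$ satisfying
$$p^\#q\,p=j^\#\varphi\,j. \tag{4}$$
Transposing shows that $q^t$ also satisfies (4), so $q^t=q$. The assignment $(X,\varphi)\mapsto(M,q)$ respects isometries and orthogonal sums, and it is the identity on symmetric spaces in $\mathcal A$.

**Surjectivity.** Apply Lemma 4 to the space $(X,\varphi)\perp(M,-q)$, with
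$$\alpha=\binom jp:L\to X\oplus M,\qquad \beta=(j^\#\varphi,\ -p^\#q).$$
For $i\ne0$, sequence (2) is exact by (3), just as in (a). For $i=0$, by (4), it is
$$0\to M\xrightarrow{\binom11}M\oplus M\xrightarrow{(u,\,-u)}H_0(L^\#)\to0,
\qquad u=H_0(p^\#)\,q.$$
This is exact because $u$ is invertible. So $\alpha$ is a Lagrangian, and $[X,\varphi]=[M,q]$ in $W(K_0)$.

**Injectivity.** It suffices to show that $(M,q)$ has a Lagrangian in $\mathcal A$ whenever $(X,\varphi)$ is neutral. Then $H_0$ descends to a left inverse $W(K_0)\to W(\mathcal A)$. As in [MS], we use the homology sequence of a Lagrangian.

Let $\alpha:Y\to X$ be a Lagrangian with $Y\in K_0$. The homology sequence of $Y\to X\to Y^\#$ is a bounded exact sequence with all terms in $\mathcal A$. Applying two-out-of-three repeatedly from one end shows that all its kernels, images and cokernels lie in $\mathcal A$.

Factor $H_0\alpha$ through its image:
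$$H_0Y\overset{\pi}{\twoheadrightarrow}N\overset{\iota}{\hookrightarrow}M.$$
Then $\ker\pi$, $N$ and $\operatorname{coker}\iota$ lie in $\mathcal A$. Since $\#$ is exact on $\mathcal A$, the map $\pi^\#$ is injective and $\iota^\#$ is surjective. Naturality of $\theta$ gives
$$\theta_Y\,H_0(\alpha^\#\varphi)=(H_0\alpha)^\#q=\pi^\#\iota^\#q.$$
Exactness of the homology sequence at $M$ therefore says that $N=\ker(\iota^\#q)$. Hence
$$0\to N\xrightarrow{\iota}M\xrightarrow{\iota^\#q}N^\#\to0$$
is exact, and $N$ is a Lagrangian of $(M,q)$. ∎

## 4. Proof of Theorem 1

Take $\mathcal B$ to be the category of finitely generated $A$-modules, and take $\mathcal A$, $K$, $K_0$ as in §1. The category $K$ embeds fully in $D^b(\mathcal B)$, and it contains $\mathcal A$ by way of projective resolutions. Finite length and finite projective dimension each have the two-out-of-three property. So we are in the setting of §2.

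The usual duality on $K$ is $(*,1,\mathrm{ev})$. Let $U$ shift complexes up by one degree without changing the sign of the differential. It commutes with $T$ and with mapping cones, so it preserves exact triangles. Since $D_n=U^n\circ *$, each $(D_n,1,\epsilon\,\mathrm{ev})$ is a duality on $K$.

### The hypothesis of Theorem 2

We use two facts about a noetherian local ring $R$ [BH, §§1.2–1.3].

- A finitely generated module of finite projective dimension has projective dimension at most $\operatorname{depth}R$ (Auslander–Buchsbaum).
- If $M$ has finite length, then $\operatorname{Ext}^i_R(M,R)=0$ for $i<\operatorname{depth}R$.

Let $M\in\mathcal A$, and apply these facts at each maximal ideal. The first gives a projective resolution $P$ of $M$ in degrees $[0,d]$. The second shows that $D_dP$ is a projective resolution of $M^\vee$. The module $M^\vee$ is finitely generated and killed by $\operatorname{ann}M$, so it has finite length. Thus $M^\vee\in\mathcal A$.

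So $D_d$ restricts to $\vee$ on $\mathcal A$. By definition, $\tilde\varpi$ is the map induced on $H_0$ by $\mathrm{ev}:P\to D_dD_dP$.

Theorem 2(b), applied to $\#=D_d$, now proves part (i). The complex $D_{d-1}P$ has its only homology, $M^\vee$, in degree $-1$, so Theorem 2(a) applies to $\#=D_{d-1}$. Writing $V(n,\epsilon)=W(K_0,D_n,1,\epsilon\,\mathrm{ev})$, we have proved
$$V(d,\epsilon)\cong W(\mathcal A,\vee,\epsilon\tilde\varpi),\qquad V(d-1,\epsilon)=0. \tag{5}$$

### Shifts and signs

Part (ii) follows from (5) and two changes of convention:
$$V(n,\epsilon)\cong V(n+2,\epsilon),\qquad
W^n(K_0,*,1,\epsilon\,\mathrm{ev})\cong V\big(n,(-1)^{n(n-1)/2}\epsilon\big). \tag{6}$$

The first isomorphism is induced by $U$, since $D_{n+2}U=UD_n$ and $U$ preserves $\mathrm{ev}$.

The second is the standard sign change (compare [BW, proof of Lemma 6.4]), which we check. Let $\eta:T^n(P^*)\to D_nP$ be the natural chain isomorphism given by $(-1)^{ni}$ in degree $i$. Replace a form $\varphi$ by $\eta\varphi$, and replace the data $(\alpha,z)$ in (1) by $(\alpha,z\eta^{-1})$. By naturality of $\eta$, this preserves exactness of the triangle in (1).

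For either duality, $\varphi^\#$ has component $\varphi_{n-i}^*$ in degree $i$, and $T(z^\#)$ has component $z_{n+1-i}^*$. Moreover,
$$(-1)^{n(n-i)}=(-1)^n(-1)^{ni},\qquad (-1)^{n(n+1-i)}=(-1)^{ni}.$$
So the replacement multiplies the symmetry sign of $\varphi$ by $(-1)^n$ and leaves that of $z$ unchanged. The sign required of $\varphi$ is that of $\varpi$, and the sign required of $z$ is that of $\delta\varpi$. Hence symmetric spaces and Lagrangians correspond bijectively for the two dualities
$$\big(T^n*,\ (-1)^n,\ (-1)^{n(n+1)/2}\epsilon\,\mathrm{ev}\big)
\quad\text{and}\quad
\big(D_n,\ 1,\ (-1)^{n(n-1)/2}\epsilon\,\mathrm{ev}\big).$$
This proves (6) and completes the proof of Theorem 1. ∎

*A note on one sign.* The intermediate statement [MS, Theorem 6.5] identifies $W^-_{St}$ with $W^{d-2}$ formed using $-\mathrm{ev}$. By (ii), that sign should be $+\mathrm{ev}$, which agrees with their final Theorem 6.7.

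## 5. The companion theorem

The appendix of [MS] gives a separate argument for complexes whose terms lie in $\mathcal A$. Our proof covers that result too, again without $\frac12$.

**Corollary 5** (compare [MS, Theorem A.1]). *Let $\mathcal A\subset\mathcal B$ be as in §2, and let $\mathcal A$ carry an exact duality. Then $W(\mathcal A)\to W(D^b_{\mathcal A}(\mathcal A))$ is an isomorphism.*

*Proof.* Section 3 used the embedding $K\subset D^b(\mathcal B)$ only through (T0)–(T2). We check these for $K=D^b(\mathcal A)$ and $K_0=D^b_{\mathcal A}(\mathcal A)$.

Suppose a bounded complex has its terms and its homology in $\mathcal A$. Applying two-out-of-three upward from the lowest degree shows that its cycles, its boundaries and the cokernels of its differentials lie in $\mathcal A$. In particular, a bounded complex over $\mathcal A$ is acyclic in $\mathcal A$ exactly when it is acyclic in $\mathcal B$. So $K$ is obtained by inverting the ordinary quasi-isomorphisms, and (T0) holds.

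It also follows that the truncations of an object of $K_0$ have their terms in $\mathcal A$. They are functorial on $K_0$, because the middle term of a roof between objects of $K_0$ again lies in $K_0$. This gives (T1).

For (T2), truncate $Y$ so that its terms lie in degrees $\le0$. In a roof $X\xleftarrow{\sim}X'\to Y$, truncate $X'$ so that its terms lie in degrees $\ge0$. A chain map $X'\to Y$ is then the same thing as a map $H_0X'\to H_0Y$, which gives (T2).

The proof of Theorem 2(b) now applies to the termwise duality on $K$. ∎
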